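# The exact range of wavelet bases and oversampled wavelet frames in Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a rapidly decreasing biorthogonal wavelet system on $\mathbb R^d$ with one scaling function, and assume no smoothness. We determine all $s\in\mathbb R$ and $0<p,q<\infty$ for which it is an unconditional basis of $B^s_{p,q}$ or $F^s_{p,q}$. For example, for $s\ge0$ and $1<p<\infty$, a Daubechies system is an unconditional basis of the Sobolev space $H^s_p$ if and only if its scaling function lies in $H^s_p\cap H^s_2$. For exponentially decreasing systems we also find the exact range in which the oversampled coefficients characterize these spaces. This range is the same for every oversampling factor $m\ge2$, and it extends up to the number of vanishing moments.

## 1. Introduction

### Known results

For general wavelets, sufficient conditions for the unconditional basis property are classical. They use Hölder regularity for $F^s_{p,q}$ [FJ, K, T1] and $L^p$ regularity for $B^s_{p,q}$ [C]. The Hilbert case $H^s_2$ is well understood [JWZ, HS]. To my knowledge, the exact range in $F^s_{p,q}$, $p\neq q$, for a wavelet of finite smoothness was known only for splines.

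* The Haar system is an unconditional basis of $F^s_{p,q}(\mathbb R)$ if and only if $\max\{1/p,1/q\}-1<s<\min\{1,1/p,1/q\}$. Sufficiency is due to Triebel [T2]. Seeger and Ullrich [SU] discovered that the dependence on $q$ is necessary. See [GSU1, GSU2] for higher dimensions and Besov endpoints.
* For Battle–Lemarié wavelets of degree $n$ on $\mathbb R$ and $1<p,q<\infty$, the range is $\max\{1/p,1/q\}-1-n<s<n+\min\{1/p,1/q\}$. Sufficiency is in [T2], and necessity is due to Srivastava [S].

Garrigós, Seeger and Ullrich [GSU3] showed that twice oversampled Haar coefficients characterize the spaces on $\mathbb R$ up to $s<1$. A. Haar [H] extended this to Battle–Lemarié wavelets, with $s<n+1$. Both papers also characterize the Sobolev space at the upper endpoint. Higher dimensions are left open in [GSU3]. Other oversampling factors, and the sharpness of the lower bound in $q$, are left open in [H].

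We solve the basis problem and the frame problem for general wavelets.

### Setting

Put $\langle x\rangle=1+|x|$. Let $\mathcal R$ be the set of $g$ with $\langle x\rangle^Mg\in L^2(\mathbb R^d)$ for all $M$. Write
$$g_{j,\mu}=g(2^j\cdot-\mu),\qquad S_j^gc=\sum_{\mu\in\mathbb Z^d}c_\mu g_{j,\mu},\qquad A_j^gf=\big(2^{jd}\langle f,g_{j,\mu}\rangle\big)_{\mu\in\mathbb Z^d}.$$
If $g=(g^e)$ is a finite family, the sequences carry the extra index $e$.

Let $\phi,\tilde\phi\in\mathcal R$, and let $\psi=(\psi^e)$ and $\tilde\psi=(\tilde\psi^e)$, $1\le e<2^d$, be families in $\mathcal R$. Put $P_j=S_j^\phi A_j^{\tilde\phi}$ and $Q_j=S_j^\psi A_j^{\tilde\psi}$. We assume the usual axioms:

* **(W1)** The integer translates of $\phi,\psi^e$ are biorthogonal to those of $\tilde\phi,\tilde\psi^e$.
* **(W2)** $P_1=P_0+Q_0$.
* **(W3)** $P_j\to I$ and $P_j^*\to I$ strongly on $L^2$.

This covers the Daubechies, Battle–Lemarié and Chui–Wang systems, compactly supported biorthogonal systems in $L^2$, their tensor products, and nonseparable systems. The axioms are symmetric, so every lemma below also applies to the dual system.

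Put $\psi^0=\phi$ and $\tilde\psi^0=\tilde\phi$. Let $\Lambda$ be the set of $\alpha=(j,\mu,e)$ with $j\ge0$, where $e=0$ is allowed only for $j=0$. Let $\Lambda'$ be the subset with $e\ne0$. The wavelet system is $\mathcal W=\{\psi_\alpha=\psi^e_{j,\mu}\}_{\alpha\in\Lambda}$, and its coefficient map is $Af=(2^{jd}\langle f,\tilde\psi_\alpha\rangle)_{\alpha\in\Lambda}$.

Let $N\le\infty$ be the supremum of the integers $L$ such that all $\tilde\psi^e$, $e\neq0$, annihilate the polynomials of degree $<L$. For $0<r\le\infty$ put
$$\sigma(r)=\sup\{t:\phi\in B^t_{r,\infty}\}.$$
Define $\tilde N$ from $\psi$, and $\tilde\sigma$ from $\tilde\phi$, in the same way. Let $r'$ be the conjugate exponent, with $r'=\infty$ for $r\le1$. Set
$$\lambda(r)=d\,(1/r-1)_+-\tilde\sigma(r').$$

Throughout, $X$ is $B^s_{p,q}$ or $F^s_{p,q}$, with $p<\infty$ in the second case. We put
$$p_-=p_+=p\ \text{ for }B^s_{p,q},\qquad p_-=\min(p,q),\quad p_+=\max(p,q)\ \text{ for }F^s_{p,q}.$$
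The corresponding sequence space $\mathsf x$ is $b^s_{p,q}$ or $f^s_{p,q}$. Its quasi-norm is the $\ell^q(L^p)$, respectively $L^p(\ell^q)$, quasi-norm of $(2^{js}c_j)_{j\ge0}$. Here $c_j=\sum_{\mu,e}|c_{j,\mu,e}|1_{I_{j,\mu}}$ and $I_{j,\mu}=2^{-j}(\mu+[0,1)^d)$.

Our ambient space $\mathcal B$ is the union of the $B^t_{r,\infty}$ with $1\le r\le\infty$ and $t>\lambda(r)$. Coefficients of $f\in\mathcal B$ are defined by the pairing of $B^t_{r,\infty}$ with $B^{-t}_{r',1}$. If $s>\lambda(p)$, then $X\subset\mathcal B$.

### Results

**Theorem A.** *Let $0<p,q<\infty$ and $s\in\mathbb R$. Then $\mathcal W$ is an unconditional basis of $X$ if and only if*
$$\lambda(p_-)<s<\min\{N,\sigma(p_+)\}.$$
*In that case $A:X\to\mathsf x$ is an isomorphism.*

We do not assume in advance that the coefficient functionals of the basis are given by the dual wavelets.

**Corollary.** *Let $1<p<\infty$. Then $\mathcal W$ is an unconditional basis of $H^s_p=F^s_{p,2}$ if and only if $\phi\in H^s_p\cap H^s_2$ and $\tilde\phi\in H^{-s}_{p'}\cap H^{-s}_2$.*

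For an integer $m\ge2$ define the oversampled coefficients
$$(A^{(m)}f)_{j,\mu,e}=\sum_{\tau\in\{0,\frac1m,\dots,\frac{m-1}m\}^d}2^{jd}\,|\langle f,\tilde\psi^e_{j,\mu+\tau}\rangle|.$$
For $e=0$ only $\tau=0$ is used.

**Theorem B.** *Suppose $e^{a|x|}\phi\in L^2$ for some $a>0$, and let $m\ge2$ and $0<p,q\le\infty$. If*
$$\lambda(p_-)<s<N,$$
*then $X=\{f\in\mathcal B:A^{(m)}f\in\mathsf x\}$ and $\|f\|_X\approx\|A^{(m)}f\|_{\mathsf x}$. If $p,q<\infty$, this equivalence fails for every other $s$, already on Schwartz functions.*

When $N<\infty$, define the differential operators $L_e=\sum_{|\nu|=N}\frac1{\nu!}\big(\int y^\nu\overline{\tilde\psi^e(y)}\,dy\big)\partial^\nu$ for $e\ne0$.

**Theorem C.** *Let $\phi$ and $m$ be as in Theorem B, let $1\le p\le\infty$, and suppose $\lambda(p)<N<\infty$. For $f\in\mathcal B$,*
$$\|A^{(m)}f\|_{b^N_{p,\infty}}\approx\|f\|_{B^N_{p,\infty}}+\sum_e\|L_ef\|_p,$$
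*where for $p=1$ the last norms are total variations of measures. For $d=1$ the right side is equivalent to $\|f\|_p+\|f^{(N)}\|_p$.*

### Examples

**Splines.** Tensor product Battle–Lemarié and Chui–Wang systems of degree $n$ have $N=n+1$ and $\sigma(r)=\tilde\sigma(r)=n+1/r$, the regularity of the B-spline. They are therefore unconditional bases of $F^s_{p,q}(\mathbb R^d)$ exactly when
$$\max\{1/p_--1,\ d(1/p_--1)\}-n<s<n+\min\{1,1/p,1/q\}.$$
This extends [S] to all dimensions and all quasi-Banach exponents. Taking $d=1$ and $m=2$ in Theorems B and C gives the frame theorems of [GSU3] and [H], apart from the choice of ambient space.

**The four-tap Daubechies wavelet.** Its mask is $w(z)=\frac12(1+z)^2(a-bz)$ with $a,b=(\sqrt3\pm1)/2$. We have
$$(1-z)^2\prod_{i<n}w(z^{2^i})=(1-z^{2^n})^2\prod_{i<n}\tfrac12(a-bz^{2^i}).$$
The coefficients of this polynomial have $\ell^r$ norm $\approx2^{-n}(a^r+b^r)^{n/r}$. For $r\ge1$, the classical regularity formula [V] says that this norm is $2^{n(1/r-\sigma(r))+o(n)}$. Hence
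$$\sigma(r)=1-\frac1r\log_2\frac{a^r+b^r}2,\qquad\sigma(2)=1.$$
The system is an unconditional basis of $H^s_p$ exactly when $-\min\{1,\sigma(p')\}<s<\min\{1,\sigma(p)\}$. For $1<p<2$ it lies in $W^{1,p}$, and $P_jf\to f$ in $W^{1,p}$ (see Section 4), but it is not an unconditional basis of $W^{1,p}$.

## 2. Tools

We use $\hat f(\xi)=\int fe^{-2\pi ix\cdot\xi}dx$, and $\omega(D)$ denotes the Fourier multiplier with symbol $\omega$. Let $\mathcal S_0=\{\eta:\hat\eta\in C_c^\infty(\mathbb R^d\setminus0)\}$. Let $\theta^0$ and $\theta=(\theta^e)_{e\neq0}$ generate Meyer's orthonormal basis, so that $\hat\theta^0\in C_c^\infty$ and $\theta^e\in\mathcal S_0$. We use the following standard facts [FJ, T1].

* The Meyer coefficient map is an isomorphism $X\to\mathsf x$, and a tempered distribution with coefficients in $\mathsf x$ lies in $X$. For $\eta\in\mathcal S_0$, analysis $X\to\mathsf x$ and synthesis $\mathsf x\to X$ with the $\eta_{j,\mu}$ are bounded.
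* (Fefferman–Stein) The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^p(\ell^q)$ for $1<p<\infty$, $1<q\le\infty$.
* (Peetre) If $\hat F$ is supported in $|\xi|\lesssim2^j$ and $\kappa>d/r$, then $F^*(x)=\sup_y|F(y)|\langle2^j(x-y)\rangle^{-\kappa}$ satisfies $\|F^*\|_r\lesssim\|F\|_r$.
* $b^s_{p,\min(p,q)}\subset f^s_{p,q}\subset b^s_{p,\max(p,q)}$.

An unconditional basis of a quasi-Banach space has continuous coefficient functionals, and its coordinate projections and sign changes are uniformly bounded [AABW].

We identify a sequence $c$ *of level $j$* with the step function $\sum c_\mu1_{I_{j,\mu}}$, and $\|c\|_r$ is the $L^r$ quasi-norm of this function. Thus
$$\|c\|_\rho\le2^{jd(1/r-1/\rho)}\|c\|_r\qquad(r<\rho).\tag{1}$$
If $n\ge0$ and $\gamma=A_n^hg$, regarded as a step function of level $n$, a change of variables gives
$$A^h_{j+n}S_j^g=S_j^\gamma,\qquad A_j^gS^h_{j+n}=A_j^\gamma.\tag{2}$$
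Put $\|\gamma\|_{r,M}=\|\langle x\rangle^M\gamma\|_r$. The letter $M$ always denotes a sufficiently large number.

**Lemma 1.** *The following hold uniformly in $j$, $n$ and the function $\gamma$.*

(a) *$\|S_j^\gamma c\|_r\lesssim\|\gamma\|_{r,M}\|c\|_r$ for $0<r\le\infty$, and $\|A_j^\gamma F\|_r\lesssim\|\gamma\|_{r',M}\|F\|_r$ for $r\ge1$.*

(b) *Let $0<\rho<\infty$. If $\rho<1$, assume that $\gamma$ has level $n$ and $F$ has level $j+n$. Then*
$$|A_j^\gamma F|\lesssim2^{nd(1/\rho-1)_+}\|\gamma\|_{\rho',M}\,(\mathcal M|F|^\rho)^{1/\rho}.$$

(c) *If $p<\infty$, and $\rho>\max(p,q)$ or $\rho=\infty$, then $\|(S_j^\gamma c_j)_j\|_{L^p(\ell^q)}\lesssim\|\gamma\|_{\rho,M}\|(c_j)_j\|_{L^p(\ell^q)}$.*

*Proof.* (a) For $r\le1$ use the $r$-triangle inequality. For $r>1$ use Hölder's inequality in $\mu$ with the weights $\langle2^jx-\mu\rangle^{-M}$. The second estimate is dual to the first.

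(b) For $\rho\ge1$ use Hölder's inequality. For $\rho<1$ use $\ell^\rho\subset\ell^1$ in the sum over cubes of level $j+n$.

(c) Fix $u<\min(1,p,q)$. Then $|S_j^\gamma c_j|^u\le S_j^{|\gamma|^u}|c_j|^u$. If $\rho=\infty$, this is $\lesssim\|\gamma\|^u_{\infty,M}\mathcal M|c_j|^u$, and Fefferman–Stein applies. Otherwise, pair with nonnegative $(F_j)\in L^{(p/u)'}(\ell^{(q/u)'})$ to get $\sum_j\int|c_j|^uA_j^{|\gamma|^u}F_j$. Apply (b) with the exponent $(\rho/u)'$. It is smaller than $(p/u)'$ and $(q/u)'$, so Fefferman–Stein applies again. ∎

**Lemma 2.** *Let $g\in\mathcal R$, $h\in\mathcal S$ and $n\ge0$.*

(a) *If $g$ annihilates the polynomials of degree $<L$, where $L\geq0$, then $\|A_n^gh\|_{\infty,M}\lesssim2^{-nL}$.*

(b) *$\|A_n^hg\|_{\infty,M}\lesssim2^{nd/2}$.*

(c) *If $h\in\mathcal S_0$, $g\in B^t_{r,\infty}$ and $\varepsilon>0$, then $\|A_n^hg\|_{r,M}\lesssim2^{-n(t-\varepsilon)}$.*

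*Parts (a) and (b) are uniform for $h$ in bounded subsets of $\mathcal S$.*

*Proof.* For (a), apply Taylor's formula to $h$ in $\int h(2^{-n}(\mu+y))\overline{g(y)}\,dy$. Part (b) follows from the Cauchy–Schwarz inequality. For (c), use $\|A_n^hg\|_r\lesssim2^{-nt}$ where $\langle x\rangle^M\le2^{\varepsilon n}$, and use (b) with a much larger weight elsewhere. ∎

By (1), Lemma 2(c) and Hölder's inequality,
$$\sigma(r)-d(1/r-1/\rho)\le\sigma(\rho)\le\sigma(r)\qquad(r<\rho).$$
So $\sigma$ and $\lambda$ are nonincreasing, and each is continuous in $1/r$ unless it is identically infinite.

By (W1) and (W2), $P_jP_k=P_{\min(j,k)}$. Moreover, $\phi$ and the $\psi^e$ are combinations of the $\phi_{1,\nu}$ with rapidly decreasing coefficients. In particular, $\psi^e\in B^t_{r,\infty}$ for $t<\sigma(r)$.

**Lemma 3.** *Let $\epsilon_i$ be finitely many independent random signs. Let $Y$ be a random sequence with coordinates $Y_\alpha=\epsilon_{i(\alpha)}b_\alpha+Z_\alpha$, where $b$ is deterministic and $Z_\alpha$ is independent of $\epsilon_{i(\alpha)}$. Then $\|b\|_{\mathsf x}^u\le2\,\mathbb E\|Y\|^u_{\mathsf x}$ for $u=\min(1,p,q)$.*

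*Proof.* Since $\max_\pm|z\pm b_\alpha|\ge|b_\alpha|$, we have $|b_\alpha|^u\le2\,\mathbb E|Y_\alpha|^u$. Apply Minkowski's inequality to the norm $a\mapsto\||a|^{1/u}\|_{\mathsf x}^u$. ∎

## 3. Regularity improves itself

The first part of the next lemma is the classical Strang–Fix condition.

**Lemma 4.** *We have $\hat\phi(0)\ne0$. If $\pi$ is a polynomial of degree $<N$, then $\sum_\mu\pi(\mu)\phi(\cdot-\mu)$ is a polynomial.*

*If $N<\infty$, there are $k\in\mathbb Z^d\setminus0$ and a nonzero homogeneous polynomial $T$ of degree $N$ such that*
$$2^{nN}\langle g,e^{2\pi i2^nk\cdot x}\chi\rangle\to\langle T(D)g,\chi\rangle\qquad(g\in\mathcal W,\ \hat\chi\in C_c^\infty).\tag{3}$$
*Consequently, for $g\in\mathcal W$ and $1\le r\le\infty$,*
$$\|A_n^\theta g\|_r\ \text{ is not }\ o(2^{-nN}).\tag{4}$$

*Proof.* By Poisson summation,
$$\widehat{P_jf}(\xi)=\hat\phi(2^{-j}\xi)\sum_k\hat f(\xi+2^jk)\overline{\hat{\tilde\phi}(2^{-j}\xi+k)}.$$
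So (W3) gives $\hat\phi(0)\overline{\hat{\tilde\phi}(0)}=1$. For $k\notin2\mathbb Z^d$ and small $\xi$, (W2) gives
$$\hat\phi(\xi+k)\overline{\hat{\tilde\phi}(\xi)}+\sum_{e\neq0}\hat\psi^e(\xi+k)\overline{\hat{\tilde\psi}{}^e(\xi)}=0.$$
Thus $\hat\phi$ vanishes to order at least $N$ at these $k$. By the refinement equation it does so at every integer point $k\ne0$. Poisson summation now gives the statement on polynomials.

By (W1), $\sum_k\hat\phi(\xi+k)\overline{\hat{\tilde\psi}{}^e(\xi+k)}=0$ for $e\ne0$. This series can be differentiated termwise, because both factors lie in every $L^2$ Sobolev space. If $\hat\phi$ vanished to order $N+1$ at all $k\ne0$, every $\hat{\tilde\psi}{}^e$ would vanish to order $N+1$ at $0$, contrary to the definition of $N$. So for some $k\neq0$,
$$\hat\phi(k+\xi)=\hat\phi(0)T(\xi)+O(|\xi|^{N+1}),\qquad T\ne0.$$

For large $n$ we have $g=P_ng$, so $\hat g(\xi)$ is $\hat\phi(2^{-n}\xi)$ times a $2^n\mathbb Z^d$-periodic function. Hence
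$$\hat g(\xi+2^nk)\,\hat\phi(2^{-n}\xi)=\hat g(\xi)\,\hat\phi(k+2^{-n}\xi),$$
which gives (3).

For large $n$, the function $f=e^{2\pi i2^nk\cdot x}\chi$ has Meyer coefficients only at levels $|i-n|\le C_k$, and there $\|A_i^\theta f\|_{r'}\lesssim\|\chi\|_{r'}$. Therefore $|\langle g,f\rangle|\lesssim\sum_{|i-n|\le C_k}\|A_i^\theta g\|_r$. Since $T(D)g\ne0$, (4) follows. ∎

In particular, $\sigma(r)\le N$ for $r\ge1$. Also $N\ge1$, because $\|A_n^\theta\phi\|_2\to0$. For the dual system we obtain
$$\lambda(r)\ge d(1/r-1)_+-\tilde N.\tag{5}$$

**Lemma 5.** *There is $\omega\in C_c^\infty$ such that $\Omega_j=\omega(2^{-j}D)$ satisfies $P_j\Omega_jP_j=P_j$.*

*Proof.* By (W1), $\sum_k(\hat\phi\,\overline{\hat{\tilde\phi}})(\xi+k)=1$, with absolute and uniform convergence on the unit cube. Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ on a large ball. Then $G(\xi)=\sum_k(\chi\hat\phi\,\overline{\hat{\tilde\phi}})(\xi+k)$ is smooth, periodic and nowhere zero. For $\omega=\chi/G$, the translates of $\omega(D)\phi$ are biorthogonal to those of $\tilde\phi$. Thus $A_j^{\tilde\phi}\Omega_jS_j^\phi=I$. ∎

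Fix an integer $K\ge1$ such that $\omega(2^K\cdot)\hat\theta^e$, $\omega(2^{K+1}\cdot)\hat\theta^e,\dots$ all vanish for $e\neq0$. Then $\Omega_j$ and its adjoint annihilate the Meyer wavelets of level $\ge j+K$.

The next proposition excludes the upper endpoint. For compact support and $r\ge1$, statements of this kind follow from spectral radius formulas as in [V].

**Proposition 6.** *Let $0<r\le\infty$ and $\|A_n^\theta\phi\|_r=o(2^{-ns})$. If $r<1$, assume $s<N$. Then $s<\min\{N,\sigma(r)\}$.*

*Proof.* By (4), $s<N$ in all cases. Choose an integer $L$ with $s_+<L\le N$, and put $\varepsilon=(L-s)/2$ and $u=\min(1,r)$. Let
$$\gamma_n=A_n^\theta\phi,\qquad a_n=2^{ns}\|\gamma_n\|_r,\qquad b_n=2^{ns}\|\gamma_n\|_{r,M},$$
$$\bar a_n=\max\Big\{2^{-\varepsilon n},\ \max_{0\le k\le n}2^{-\varepsilon(n-k)}a_k\Big\}.$$
By hypothesis, $\bar a_n\to0$.

*Step 1: $b_n\lesssim\bar a_n$.* The refinement equation $\phi=\sum w_\nu\phi_{1,\nu}$ gives $\gamma_{n+1}(x)=\sum w_\nu\gamma_n(2x-\nu)$. Also
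$$\langle x\rangle^M\le2^{1-M}\langle2x-\nu\rangle^M+C_M\langle\nu\rangle^M.$$
Therefore
$$b_{n+1}^u\le2^{(s+1-M)u}\Big(\sum|w_\nu|^u\Big)b_n^u+C'_Ma_n^u.$$
For large $M$, the coefficient of $b_n^u$ is at most $2^{-2\varepsilon u}$. Iteration gives the claim.

*Step 2: $a_{j+n}\le C\bar a_n\bar a_{j+K}$ for all $j,n\ge0$.* By Lemma 5, $\phi=P_j\Omega_j\phi$. That is,
$$\phi=\sum_\mu F(2^{-j}\mu)\phi_{j,\mu},\qquad F=\omega_1(2^{-j}D)\phi,\qquad\omega_1=\omega\,\overline{\hat{\tilde\phi}}\in C_c^\infty.$$
Hence
$$\gamma_{j+n}(x)=\sum_\mu F(2^{-j}\mu)\,\gamma_n(2^jx-\mu).$$
Meyer wavelets annihilate polynomials. So Lemma 4 gives $\sum_\mu\pi(\mu)\gamma_n(y-\mu)=0$ for every $y$ and every polynomial $\pi$ of degree $<L$. We may therefore subtract from $F$ its Taylor polynomial of degree $L-1$ at $x$. The remainder at $2^{-j}\mu$ is
$$\lesssim2^{-jL}\langle2^jx-\mu\rangle^{L+\kappa}(\nabla^LF)^*(2^{-j}\mu).$$
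The Peetre function varies by a bounded factor on each cube of level $j$. So Lemma 1(a) and Peetre's inequality give
$$\|\gamma_{j+n}\|_r\lesssim\|\gamma_n\|_{r,M}\,2^{-jL}\|\nabla^LF\|_r.$$

Now insert the Meyer expansion of $\phi$ into $F$. Only levels $k\le j+K$ contribute. Level $k$ contributes $2^{kL}S_k^h\gamma_k$ to $\nabla^LF$, where $h=\omega_1(2^{k-j}D)\nabla^L\theta$ stays bounded in $\mathcal S$. Thus
$$\|\nabla^LF\|_r^u\lesssim1+\sum_{k\le j+K}\big(2^{k(L-s)}a_k\big)^u\lesssim\big(2^{j(L-s)}\bar a_{j+K}\big)^u.$$
Together with Step 1, this proves the claim.

*Step 3.* Fix $n>K$ with $C\bar a_n\le1/2$. Then $a_i\le\frac12\bar a_{i-n+K}$ for $i\ge n$. Let $\delta=\min(\varepsilon,1/n)$, and choose $C'\ge1$ with $a_i\le C'2^{-\delta i}$ for $i<n$. If this bound holds at all indices below some $i\ge n$, then
$$\bar a_{i-n+K}\le C'2^{-\delta(i-n+K)}\le2C'2^{-\delta i},$$
so it also holds at $i$. Hence $\phi\in B^{s+\delta}_{r,\infty}$. ∎

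For $1<r<\infty$ it follows that $\phi\in H^s_r$ if and only if $s<\sigma(r)$. Since $\sigma(r)\le N$, Theorem A implies the Corollary.

**Lemma 7.** *Let $1\le r\le\infty$, $t<\sigma(r)$ and $h\in\mathcal S$. Then $\sum_\alpha(Ah)_\alpha\psi_\alpha$ converges unconditionally to $h$ in $B^t_{r,1}$.*

*Proof.* Take $t<t'<\sigma(r)$. By (2) and Lemmas 1 and 2, the norm of $A_k^\theta S_j^\psi$ on $L^r$ is $\lesssim2^{-(k-j)_+t'}$, and $A_0^{\theta^0}S_j^\psi$ is uniformly bounded. So
$$\|S_j^\psi c\|_{B^t_{r,1}}\lesssim(j+1)2^{jt_+}\|c\|_r.$$
On the other hand, $\|A_j^{\tilde\psi}h\|_{\infty,M}\lesssim2^{-jL}$ for an integer $L$ with $t_+<L\le N$. This gives unconditional convergence, and (W3) identifies the sum. ∎

## 4. Sufficiency in Theorem A

Let $\eta^0\in\mathcal S$, and let $\eta^e\in\mathcal S_0$ for $e\ne0$. With $j$ denoting the level of $\alpha$, define matrices
$$\mathsf A_{\alpha\beta}=2^{jd}\langle\eta_\beta,\tilde\psi_\alpha\rangle,\qquad\mathsf S_{\alpha\beta}=2^{jd}\langle\psi_\beta,\eta_\alpha\rangle.$$

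**Proposition 8.** *Let $\lambda(p_-)<s<N$. There is $\varepsilon>0$ such that the part of $(|\mathsf A_{\alpha\beta}|)$ where the levels differ by $n$ has norm $\lesssim2^{-\varepsilon n}$ on $\mathsf x$. This remains true if the $\tilde\psi^e$ are replaced by fixed translates. If also $s<\sigma(p_+)$, the same holds for $(|\mathsf S_{\alpha\beta}|)$.*

*Proof.* By (2), each block has the form $S_j^\gamma$ or $A_j^\gamma$. Lemma 2 estimates $\gamma$. Lemma 1 and the maximal inequalities then give boundedness for $n=0$, and the following bounds for $n\geq1$, where $\delta>0$ is arbitrary.

| Part | Lemmas | Bound on $\mathsf x$ |
|---|---|---|
| $\mathsf A$, $\alpha$ finer | 2(a), 1(a) or 1(c) | $2^{n(s-L)}$, for integers $L\le N$ |
| $\mathsf A$, $\beta$ finer | 2(c), 1(b) | $2^{n(\lambda(\rho)+\delta-s)}$, for $\rho<p_-$ |
| $\mathsf S$, $\alpha$ finer | 2(c), 1(a) or 1(c) | $2^{n(s+\delta-\sigma(\rho))}$, for $\rho>p_+$ or $\rho=\infty$ |
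| $\mathsf S$, $\beta$ finer | 2(a), 1(b) | $2^{n(d(1/\rho-1)_+-L-s)}$, for $\rho<p_-$ and integers $L\le\tilde N$ |

An infinite regularity exponent is read as an arbitrarily large number. By (5) and the continuity of $\sigma$ and $\lambda$, all four exponents can be made negative. ∎

Take $\eta^e=\theta^e$, and let $s$ be in the range of Theorem A. Then $\mathsf A$ and $\mathsf S$ are bounded on $\mathsf x$. Parseval's identity and biorthogonality give $\mathsf{AS}=I$ entrywise, and (W3) gives $\mathsf{SA}=I$ entrywise. So $\mathsf S$ is an automorphism of $\mathsf x$. It sends the unit vectors to the Meyer coefficient sequences of the $\psi_\alpha$. This proves sufficiency and the isomorphism statement.

**Remark.** If only $\lambda(p)<s<\min\{N,\sigma(p)\}$, we still have $P_nf\to f$ in $F^s_{p,q}$ for every $q<\infty$. The argument is that of [GSU1]. Let $\Pi_n$ be the restriction to levels $<n$. In Meyer coordinates,
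$$P_n-\Pi_n=\big[(I-\Pi_n)\mathsf S\Pi_n-\Pi_n\mathsf S(I-\Pi_n)\big]\mathsf A.$$
By the Besov case of Proposition 8, the $b^s_{p,\min(p,q)}$ norm of $(P_n-\Pi_n)f$ is $\lesssim\sup_j2^{-\varepsilon|j-n|/2}2^{js}\|(Af)_j\|_p$. This tends to $0$.

## 5. A transference principle

The next lemma is the source of all restrictions involving $q$. Superposing many independent scales is an idea from Christ–Seeger [CS] and Seeger–Ullrich [SU]. In the form below it needs no information about the functions.

**Lemma 9.** *Let $g^e,h^e\in L^2$, and put $\mathsf T_{\alpha\beta}=2^{jd}\langle g_\beta,h_\alpha\rangle$ for $\alpha,\beta\in\Lambda'$, where $j$ is the level of $\alpha$. Let $0<p,q<\infty$. If $\mathsf T$ is bounded on finitely supported sequences in $f^s_{p,q}$, then it is bounded on finitely supported sequences in $b^s_{q,q}$.*

*Proof.* Let $\Gamma\subset\Lambda'$ be finite, let $c$ be supported in $\Gamma$, and put $b=1_\Gamma\mathsf Tc$. After an integer translation, there is an integer $R$ such that all indices in $\Gamma$ have $j<R$ and $I_{j,\mu}\subset[0,2^R)^d$.

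For $1\le i\le J$ and $\nu\in\{0,\dots,2^{2Ri}-1\}^d$, make a copy of $\Gamma$ by the map
$$(j,\mu,e)\mapsto(j+2Ri+R,\ \mu+2^{j+R}\nu,\ e).$$
It is induced by the affine map of $[0,2^R)^d$ onto $I_{2Ri,\nu}$, so it preserves the entries of $\mathsf T$. The copies are disjoint subsets of $\Lambda'$.

Let $c^{i,\nu}$ and $b^{i,\nu}$ be the copies of $c$ and $b$, multiplied by $2^{-(2Ri+R)s}$. On the copy $(i,\nu)$, the random sequence $\mathsf T\sum\epsilon_{i',\nu'}c^{i',\nu'}$ equals $\epsilon_{i,\nu}b^{i,\nu}$ plus terms independent of $\epsilon_{i,\nu}$. Lemma 3 gives
$$\Big\|\sum b^{i,\nu}\Big\|_{f^s_{p,q}}\le C\Big\|\sum c^{i,\nu}\Big\|_{f^s_{p,q}},\tag{6}$$
with $C$ independent of $\Gamma$, $R$ and $J$.

Put $G_c(y)=\sum_j\big(2^{js}c_j(2^Ry)\big)^q$ on $[0,1)^d$, and extend it periodically. Then
$$\Big\|\sum c^{i,\nu}\Big\|_{f^s_{p,q}}=\Big\|\Big(\sum_{i=1}^JG_c(2^{2Ri}y)\Big)^{1/q}\Big\|_{L^p([0,1)^d)}.$$
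The function $G_c$ depends only on the first $2R$ binary digits of each coordinate. So the summands are bounded, independent and identically distributed, with mean $2^{-Rd}\|c\|^q_{b^s_{q,q}}$. The same holds for $b$.

Divide (6) by $J^{1/q}$ and let $J\to\infty$. The law of large numbers gives $\|b\|_{b^s_{q,q}}\le C\|c\|_{b^s_{q,q}}$. Finally let $\Gamma$ increase to $\Lambda'$. ∎

## 6. When is the coefficient map bounded?

**Proposition 10.** *Let $0<p,q<\infty$. If $\|Af\|_{\mathsf x}\lesssim\|f\|_X$ for all $f\in\mathcal S$, then $\lambda(p_-)<s<N$.*

*Proof. Step 1: $s<N$.* Suppose $N<\infty$. Some $L_e$ is nonzero, so there is $f\in\mathcal S$ with $L_ef=1$ on $[0,1]^d$. Taylor's formula gives
$$2^{jd}\langle f,\tilde\psi^e_{j,\mu}\rangle=2^{-jN}L_ef(2^{-j}\mu)+O(2^{-j(N+1)}).\tag{7}$$
Since $q<\infty$, the condition $Af\in\mathsf x$ forces $s<N$.

*Step 2: reduction to a Banach exponent.* Put
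$$\rho=p_-,\qquad r=\max(1,\rho),\qquad t=s-d(1/\rho-1/r),\qquad v=\max(1,q).$$
We must prove $-t<\tilde\sigma(r')$.

Let $w=q$ in the Besov case and $w=\rho$ in the Triebel–Lizorkin case. Take $\eta^e=\theta^e$ and restrict $\mathsf A$ to $\Lambda'$. Then
$$\mathsf A:b^s_{\rho,w}\to b^s_{\rho,v}\quad\text{is bounded}.\tag{8}$$
For Besov spaces this is the hypothesis. For $F^s_{p,q}$ it follows from Lemma 9 if $q\le p$, and from $b^s_{p,p}\subset f^s_{p,q}\subset b^s_{p,q}$ if $p<q$.

Consequently, for every $c$ of level $n$,
$$\Big(\sum_{l\ge0}\big(2^{lt}\|A_l^{\tilde\psi}S_n^\theta c\|_r\big)^v\Big)^{1/v}\lesssim2^{nt}\|c\|_r.\tag{9}$$
If $\rho\ge1$, this is contained in (8). If $\rho<1$, it follows for unit vectors $c$ from (8) and (1), and then for all $c$ by the triangle inequality.

*Step 3: $t>-\tilde N$.* Let $g=\tilde\psi^1$ and $\gamma_i=A_i^\theta g$. The coordinate $(0,0,1)$ in (9) gives $\|\gamma_i\|_{r'}\lesssim2^{it}$. So $t\ge-\tilde N$, by (4) for the dual system. Suppose $t=-\tilde N$. There are three cases.

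(i) $r>1$ and $w>1$. The same coordinate in (8) gives $(2^{-it}\|\gamma_i\|_{r'})_i\in\ell^{w'}$ with $w'<\infty$. This contradicts (4).

(ii) $r=1$. Taking for $c$ the unit vectors at position $\nu$, we get from (9)
$$\sum_{i=0}^n\Big(2^{-it}\sum_\mu|(\gamma_i)_{\nu-2^i\mu}|\Big)^v\lesssim1.$$
Average over $\nu\in\{0,\dots,2^n-1\}^d$ and use Jensen's inequality. This gives $\sum_i(2^{-it}\|\gamma_i\|_1)^v<\infty$, which again contradicts (4).

(iii) $r>1$ and $w\le1$. Then $X$ is a Besov space and $v=1$. Let $\hat\chi\in C_c^\infty$ and $f=e^{2\pi i2^nk\cdot x}\chi$, with $k$ and $T$ from Lemma 4 for the dual system. For large $n$, $f$ has a bounded number of Meyer levels, all near $n$. So (9) gives
$$\sum_{j=1}^J2^{j(t+d/r')}|\langle g_{j,0},f\rangle|\lesssim2^{nt}\|\chi\|_r.$$
Multiply by $2^{n\tilde N}$ and use (3):
$$\sum_{j=1}^J2^{jd/r'}|\langle(T(D)g)_{j,0},\chi\rangle|\lesssim\|\chi\|_r.$$
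Fix $\chi_0$ with $\hat\chi_0\in C_c^\infty$ and $\langle T(D)g,\chi_0\rangle=1$. Take $\chi=\sum_{j=1}^J\epsilon_j2^{jd/r}\chi_0(2^j\cdot)$. The expectation of the left side is at least $J$. But $|\chi(x)|\lesssim\min(2^{Jd/r},|x|^{-d/r})\langle x\rangle^{-1}$, so $\|\chi\|_r\lesssim J^{1/r}$. This is impossible for large $J$.

*Step 4: summability gives uniform decay.* The argument follows the pattern of Datko's stability theorem for semigroups [D]. By Step 3 there is an integer $0\le L\le\tilde N$ with $\delta=t+L>0$. Let $n\ge K$ and $f=S_n^\theta c$, where $c$ is finitely supported and $2^{nt}\|c\|_r=1$. Put
$$u_l=2^{lt}\|A_l^{\tilde\psi}f\|_r,\qquad\bar u_j=\sum_{l\ge j}2^{-\delta(l-j)}u_l.$$
By (9), $\sum_{j\geq0}\bar u_j^{\,v}\lesssim1$.

For $0\le j\le n-K$ let $f_j=\Omega_jP_jf$. Lemma 5 gives $P_0f_j=P_0f$. Since $\Omega_jf=0$, we also have $f_j=-\sum_{l\ge j}\Omega_jQ_lf$ in $L^2$.

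Fix $h\in\mathcal S$, and let $0\le k\le j+K$. Then $A_k^h\Omega_j=A_k^{h'}$, where $h'=\bar\omega(2^{k-j}D)h$ stays bounded in $\mathcal S$. By (2), Lemma 1(a) and Lemma 2(a,b), the norm of $A_k^{h'}S_l^\psi$ on $L^r$ is $\lesssim2^{-(l-k)L}$ for all $l\ge j$. Hence
$$2^{kt}\|A_k^hf_j\|_r\lesssim2^{-\delta(j-k)}\bar u_j.\tag{10}$$

For $j=k=0$ the same proof allows $h=\tilde\phi$, because $\bar\omega(D)\tilde\phi\in\mathcal S$. Thus $\|A_0^{\tilde\phi}f\|_r=\|A_0^{\tilde\phi}f_0\|_r\lesssim1$. As $n\geq K$ and $c$ were arbitrary, and the levels below $K$ are harmless, $A_0^{\tilde\phi}S_k^\theta$ has norm $\lesssim2^{kt}$ on $L^r$ for all $k$.

Apply this to the Meyer expansion of $f_j$, which has only levels $\le j+K$. By (10),
$$\|A_0^{\tilde\phi}f\|_r=\|A_0^{\tilde\phi}f_j\|_r\lesssim\|A_0^{\theta^0}f_j\|_r+\sum_{k\le j+K}2^{kt}\|A_k^\theta f_j\|_r\lesssim\bar u_j.$$
This holds for every $j\le n-K$. Therefore $\|A_0^{\tilde\phi}f\|_r\lesssim(n-K+1)^{-1/v}$, uniformly in $c$.

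By duality, $\|A_n^\theta\tilde\phi\|_{r'}=o(2^{nt})$. Proposition 6 for the dual system gives $-t<\tilde\sigma(r')$. ∎

## 7. Necessity in Theorem A

Suppose $\mathcal W$ is an unconditional basis of $X$, with coefficient functionals $\ell_\alpha$.

*Step 1: $\ell_\alpha(h)=(Ah)_\alpha$ for $h\in\mathcal S$.* Put $r=\max(1,p)$ and $t=s-d(1/p-1/r)$. We have $\phi\in X\subset B^t_{r,\max(p,q)}$, so $t<\sigma(r)$ by Proposition 6.

Every $\ell\in X^*$ satisfies $|\ell(S_k^\theta c)|\lesssim2^{kt}\|c\|_r$ for finitely supported $c$. For $p\ge1$ this is immediate. For $p<1$, check it on unit vectors and use the triangle inequality. The same applies to $\theta^0$. Meyer expansions converge in $X$, so
$$|\ell(f)|\lesssim\|f\|_{B^t_{r,1}}\qquad(f\in X).$$
Apply this with $\ell=\ell_\alpha$ to the difference between $h$ and the finite partial sums in Lemma 7. The claim follows.

*Step 2: $\lambda(p_-)<s<\min\{N,\sigma(p)\}$.* Since $\mathcal S_0$ is dense in $L^2$, we can choose $\eta^e\in\mathcal S_0$, for all $e$ including $0$, such that
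$$\langle\psi^e,\eta^e\rangle\ne0,\qquad\langle\eta^e,\tilde\psi^e\rangle=1.$$
For finitely supported $c$, apply Lemma 3 to the $\eta$-coefficients of $\sum\epsilon_\alpha c_\alpha\psi_\alpha$ on the support of $c$. This gives
$$\|c\|_{\mathsf x}\lesssim\max_\epsilon\Big\|\sum\epsilon_\alpha c_\alpha\psi_\alpha\Big\|_X.$$
By unconditionality and Step 1, $\|Ah\|_{\mathsf x}\lesssim\|h\|_X$ on $\mathcal S$. Proposition 10 gives $\lambda(p_-)<s<N$. Since $\phi\in B^s_{p,\max(p,q)}$, Proposition 6 gives $s<\sigma(p)$.

This finishes the Besov case. For $X=F^s_{p,q}$ it remains to show $s<\sigma(q)$.

*Step 3: synthesis is bounded.* Split $\Lambda'$ into finitely many classes by fixing $e$ and the residues of $j$ and $\mu$ modulo a large integer $R$. Compress the matrix $\mathsf A$, built from the $\eta^e$ of Step 2, to one class $\Lambda_*$.

The diagonal of this compression is the identity. Its entries between different levels contribute norm $O(2^{-\varepsilon R})$, by Proposition 8. Its remaining entries have $\mu-\mu'\in R\mathbb Z^d\setminus0$, and they contribute norm $o(1)$ as $R\to\infty$, by Lemmas 2(a) and 1(c). For large $R$ the compression is therefore invertible, by a Neumann series.

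Given a finitely supported $c$ on $\Lambda_*$, we thus find $b$ on $\Lambda_*$ with $\mathsf Ab=c$ on $\Lambda_*$ and $\|b\|_{\mathsf x}\lesssim\|c\|_{\mathsf x}$. The series $f=\sum b_\beta\eta_\beta$ converges in $X$. By Step 1, $\ell_\alpha(f)=c_\alpha$ for $\alpha\in\Lambda_*$. Unconditionality now gives
$$\Big\|\sum c_\alpha\psi_\alpha\Big\|_X\lesssim\|f\|_X\lesssim\|c\|_{\mathsf x}.$$
Summing over the classes, this holds for all finitely supported $c$ on $\Lambda'$.

*Step 4: $s<\sigma(q)$.* By Step 3, the matrix $(2^{jd}\langle\psi_\beta,\theta_\alpha\rangle)_{\alpha,\beta\in\Lambda'}$ is bounded on $f^s_{p,q}$. By Lemma 9 it is bounded on $b^s_{q,q}$.

The Schwartz function $h=\Omega_0\phi$ satisfies $P_0h=\phi$. So $h-\phi=\sum_{l\ge0}Q_lh$ in $L^2$. The coefficients of this series lie in $b^s_{q,q}$, by Lemma 2(a) and $s<N$. By Fatou's lemma, so do the Meyer wavelet coefficients of $h-\phi$, and hence those of $\phi$. Proposition 6 gives $s<\sigma(q)$. This proves Theorem A. ∎

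## 8. Oversampling

Let $V_j$ be the range of $P_j$. For $\tau\in\frac1m\mathbb Z^d$, the oversampled system contains the translate by $2^{-j}\tau$ of every dual wavelet of level $\ge j$. It therefore reproduces every test function orthogonal to the translate of $V_j$ by $2^{-j}\tau$. The next lemma shows that there are enough such functions.

**Lemma 11.** *Let $\phi$ and $m$ be as in Theorem B. Every $\eta\in\mathcal S_0$ is a finite sum of Schwartz functions, each orthogonal to the translate of some $V_j$ by $2^{-j}\tau$, with $j\ge0$ and $\tau\in\frac1m\mathbb Z^d$.*

*Proof.* By a partition of unity, it suffices to treat $\hat\eta$ supported in a small neighbourhood of a given $\xi_0\ne0$.

Choose $\delta>0$ such that $\hat\phi(\xi)\ne0$ for $|\xi|<\delta$. By Minkowski's convex body theorem, some $k\in\mathbb Z^d\setminus0$ lies within distance $\delta$ of the line $\mathbb R\xi_0$. This remains true after dividing $k$ by the greatest common divisor of its coordinates. So we may assume $k\notin m\mathbb Z^d$. Choose $\tau\in\frac1m\mathbb Z^d$ with $z=e^{-2\pi ik\cdot\tau}\ne1$.

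By exponential decay, $t\mapsto\hat\phi(k+t\xi_0)$ is real analytic. By the choice of $k$, it is not identically zero. Hence $\hat\phi(k+2^{-j}\xi_0)\ne0$ for some $j\ge0$. If the support of $\hat\eta$ is close enough to $\xi_0$, we can define $\zeta\in\mathcal S$ by
$$\hat\zeta(\xi+2^jk)=\hat\eta(\xi)\,\frac{\overline{\hat\phi(2^{-j}\xi)}}{\overline{\hat\phi(k+2^{-j}\xi)}}.$$
Plancherel's theorem gives $\langle\zeta,\phi_{j,y}\rangle=e^{2\pi ik\cdot y}\langle\eta,\phi_{j,y}\rangle$ for all $y\in\mathbb R^d$. So $\eta-\zeta$ is orthogonal to $V_j$, and $\eta-z\zeta$ is orthogonal to the translate of $V_j$ by $2^{-j}\tau$. Finally,
$$(1-z)\eta=(\eta-z\zeta)-z(\eta-\zeta).\qquad∎$$

**Proof of Theorem B.** The estimate $\|A^{(m)}f\|_{\mathsf x}\lesssim\|f\|_X$ follows from Proposition 8, applied to the translates $\tilde\psi^e(\cdot-\tau)$. Sharpness follows from Proposition 10, since $|Af|\le A^{(m)}f$. It remains to prove
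$$\|f\|_X\lesssim\|A^{(m)}f\|_{\mathsf x}\qquad(f\in\mathcal B).\tag{11}$$
We do so for every $s>\lambda(p_-)$.

Apply Lemma 11 to a Meyer wavelet $\theta^e$. Each summand has the form $h(\cdot-2^{-j}\tau)$ with $h\in\mathcal S$ and $h\perp V_j$. The expansion of $h$ in the dual system contains only wavelets of levels $l\ge j$. So
$$h(\cdot-2^{-j}\tau)=\sum_{l\ge j}\ \sum_{\mu,\,e'\ne0}(A_l^\psi h)_{\mu,e'}\ \tilde\psi^{e'}_{l,\,\mu+2^{l-j}\tau}.$$
All the shifts lie in $\frac1m\mathbb Z^d$. Collecting terms and using Lemma 2(a), we get
$$\theta^e=\sum_{l\ge0}\ \sum_{\tau}\ \sum_{\mu,\,e'\ne0}(\gamma_l^\tau)_{\mu,e'}\,\tilde\psi^{e'}_{l,\mu+\tau},\qquad\|\gamma_l^\tau\|_{\infty,M}\lesssim2^{-lL},\tag{12}$$
for every integer $L\le\tilde N$. Here $\tau$ runs over $\{0,\dots,\frac{m-1}m\}^d$.

By Lemma 7 for the dual system, (12) converges in $B^{-t}_{r',1}$ whenever $r\ge1$ and $t>\lambda(r)$. Its dilates and translates may therefore be paired with $f\in\mathcal B$. This gives
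$$A_k^{\theta^e}f=\sum_{l\ge0}\sum_\tau A_k^{\gamma_l^\tau}\Big(A_{k+l}^{\tilde\psi(\cdot-\tau)}f\Big)\qquad(k\ge0).$$
Let $\rho<p_-$. By Lemma 1(b), the $l$-th term, viewed as a sequence over all levels $k$, has $\mathsf x$-norm
$$\lesssim2^{l(d(1/\rho-1)_+-L-s)}\|A^{(m)}f\|_{\mathsf x}.$$
By (5), we can choose $\rho$ and $L$ so that the exponent is negative. The coefficients with respect to $\theta^0$ are treated in the same way, using the ordinary dual expansion of $\theta^0$. Summing over $l$ proves (11). ∎

**Proof of Theorem C.** By (11) for $X=B^N_{p,\infty}$, each side dominates $\|f\|:=\|f\|_{B^N_{p,\infty}}$. So we may assume that this norm is finite.

Let $f_j=\chi(2^{-j}D)f$, where $\chi\in C_c^\infty(\{|\xi|<1/4\})$ equals $1$ near $0$. Fix $t$ with $\lambda(p)<t<N$. The Littlewood–Paley decomposition and Bernstein's inequality give
$$\|f-f_j\|_{B^t_{p,\infty}}\lesssim2^{j(t-N)}\|f\|,\qquad\|\nabla^{N+1}f_j\|_p\lesssim2^j\|f\|.$$

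By the first bound and Proposition 8, the level $j$ oversampled coefficients of $f-f_j$ have $L^p$ norm $\lesssim2^{-jN}\|f\|$. For $f_j$ we use the Taylor formula (7) at the points $\mu+\tau$. Its remainder is $\lesssim2^{-j(N+1)}(\nabla^{N+1}f_j)^*(2^{-j}\mu)$. By the second bound and Peetre's inequality,
$$\Big\|\,2^{jN}A_j^{\tilde\psi^e(\cdot-\tau)}f-\big(L_ef_j(2^{-j}(\mu+\tau))\big)_\mu\Big\|_p\lesssim\|f\|.$$

By the Plancherel–Pólya sampling inequality, the sampled sequence has norm $\approx\|L_ef_j\|_p$. By Young's inequality and weak-* compactness, $\sup_j\|L_ef_j\|_p\approx\|L_ef\|_p$, with the total variation norm when $p=1$. Finally, $\|A_0^{\tilde\phi}f\|_p\lesssim\|f\|$ by Proposition 8. These estimates give both inequalities. ∎
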